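# Cuntz algebra endomorphisms preserving Thompson's group V: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of the theorem of Barlak, Hong and Szymański that an endomorphism $\lambda_u$ of $\mathcal O_2$ maps Thompson's group $V$ into itself if and only if $u\in V$. The proof works for every $\mathcal O_n$. It rests on the observation that a permutation matrix which fixes a vector also fixes its absolute value. The same method proves their companion theorem on automorphisms and $F$. We also show that $V$ cannot be replaced by $T$ in the hypothesis.

## 1. Introduction

Let $2\le n<\infty$. The Cuntz algebra $\mathcal O_n$ is generated by isometries $S_1,\dots,S_n$ with $\sum_i S_iS_i^*=1$. For a word $\mu=\mu_1\cdots\mu_k$, put $S_\mu=S_{\mu_1}\cdots S_{\mu_k}$ and $P_\mu=S_\mu S_\mu^*$. We call the elements $S_\mu S_\nu^*$ *monomials*. A product of monomials is a monomial or zero, so their span is dense. The projections $P_\mu$ generate the diagonal subalgebra $\mathcal D_n$.

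The unital $*$-endomorphisms of $\mathcal O_n$ are the maps $\lambda_u$ given by $\lambda_u(S_i)=uS_i$, with $u\in\mathcal O_n$ unitary [Cu80].

Let $V_n$ be the group of unitaries that are finite sums of monomials. It is a Higman–Thompson group, and $V=V_2$ is Thompson's group [Bi, Ne]. An element $\sum S_\mu S_\nu^*$ of $V_n$ acts on infinite sequences by $\nu x\mapsto\mu x$. The subgroups $F\subset T\subset V$ consist of the elements preserving, respectively, the lexicographic order on $\{1,2\}^{\mathbb N}$ and the associated cyclic order.

**Theorem A.** *For a unitary $u\in\mathcal O_n$, we have $\lambda_u(V_n)\subseteq V_n$ if and only if $u\in V_n$.*

**Theorem B.** *If $\lambda_u$ is an automorphism of $\mathcal O_2$, then $\lambda_u(F)\subseteq V$ if and only if $u\in V$.*

**Theorem C.** *There is a unitary $u\in\mathcal O_2$ with $\lambda_u(T)\subseteq V$, but $u\notin V$ and $\lambda_u(\mathcal D_2)\not\subseteq\mathcal D_2$.*

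### Previous work

Theorem A for $n=2$ is the main theorem of Barlak, Hong and Szymański [BHS, Theorem 3.21], and Theorem B is their Theorem 3.12. I know of no other proof of either.

Their argument for Theorem A uses the faithful conditional expectation $\Phi$ onto $\mathcal D_2$. A chain of lemmas compares $\lambda_u\circ\Phi$ with $\Phi\circ\lambda_u$, derives orthogonality relations, and places $\lambda_u(\mathcal D_2)$ in the multiplicative domain of $\Phi$. Their argument for Theorem B also uses "modestly scaling" endomorphisms and a factorization theorem for automorphisms preserving $\mathcal D_2$.

In the arXiv version, whose numbering we follow, both arguments depend on Lemma 3.7. That lemma asserts that $a\,\alpha(S_\mu)=a\,\alpha(S_\nu)\ne0$ implies $P_\mu P_\nu\neq0$, for any $a\in\mathcal O_n$ and any endomorphism $\alpha$. As stated it fails for $\alpha=\mathrm{id}$, $a=S_1^*+S_2^*$, $\mu=1$, $\nu=2$. The proofs below use no result of [BHS], and confirm both theorems.

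### What is new

The main contribution is the proof of Theorem A, given in full in Section 2. We represent $V_n$ by permutation matrices. The ranges of the isometries $\lambda_u(S_i)$ are then fixed spaces of permutation groups, so they are closed under absolute values. Being orthogonal, they have disjoint supports, and this forces $u$ to be a permutation matrix.

The only structure theorem used is that $\mathcal O_n$ is simple [Cu77]. No conditional expectation, multiplicative domain or maximality of $\mathcal D_n$ is needed. Nor do we need simplicity or non-amenability of $V_n$.

Sections 3 and 4 are supplements. Section 3 proves Theorem B by the same method. Section 4 proves Theorem C, which settles the questions left open in [BHS] in the introduction and after Lemma 3.17.

### Sources of ideas

Haagerup and Olesen [HO, Proposition 4.3] recover $P_1$ from the subgroup of $V$ fixing a half-interval, using non-amenability. They also observe that the two endpoint states of $\mathcal O_2$ agree on $T$, which is the phenomenon behind Theorem C. Brothier and Wijesena [BW] relate fixed vectors to supports of elements of $F$.

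Our last step, that $S_i$ agrees piecewise with group elements, appears in [HO] and in [BHS, Proposition 3.20]. The representation is a permutative one in the sense of [BJ]. Passing to absolute values is the familiar device from Perron–Frobenius theory.

## 2. Proof of Theorem A

We use the standard transitivity property of $V_n$:

$$\text{for all nonempty words }\mu,\nu\text{ there is }w\in V_n\text{ with }wS_\nu=S_\mu.\tag{1}$$

To see it, list all words of length $|\mu|$ and all words of length $|\nu|$. Splitting a word $\kappa$ into $\kappa1,\dots,\kappa n$ lengthens a list by $n-1$, which divides $n^{|\mu|}-n^{|\nu|}$. So we can make the lists equally long without splitting $\mu$ or $\nu$. Match the lists, pairing $\mu$ with $\nu$, and add up the resulting monomials.

Let $X$ be the set of sequences in $\{1,\dots,n\}^{\mathbb N}$ that are not eventually periodic. Represent $\mathcal O_n$ on $H=\ell^2(X)$ by $S_i\delta_x=\delta_{ix}$. This representation is faithful because $\mathcal O_n$ is simple. A *permutation matrix* is a unitary that permutes the basis $(\delta_x)$.

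**Lemma 1.** *$V_n$ is the set of permutation matrices in $\mathcal O_n$.*

*Proof.* An element of $V_n$ is a unitary with nonnegative integer entries, so it is a permutation matrix.

Conversely, let $u\in\mathcal O_n$ be a permutation matrix. Choose a finite sum $a=\sum c_{\mu\nu}S_\mu S_\nu^*$ with $\|u-a\|<\frac12$. Since $S_\mu S_\nu^*=\sum_iS_{\mu i}S_{\nu i}^*$, we may assume that all the $\nu$ have the same length and that the pairs $(\mu,\nu)$ are distinct.

The matrix of $S_\mu S_\nu^*$ is the indicator function of $\{(\mu x,\nu x):x\in X\}$. These sets are disjoint, because $\mu x=\mu'x$ forces $\mu=\mu'$ when $x$ is not eventually periodic. Rounding the entries of $a$ therefore shows that $u$ is the sum of those $S_\mu S_\nu^*$ with $|c_{\mu\nu}-1|<\frac12$. ∎

**Lemma 2.** *Let $H=H_1\oplus\dots\oplus H_m$ be an orthogonal decomposition in which each $H_i$ is the common fixed space of a set of permutation matrices. Then each $\delta_x$ lies in one of the $H_i$.*

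*Proof.* Write $\delta_x=\sum_i\xi_i$ with $\xi_i\in H_i$. The pointwise absolute value $|\xi_i|$ also lies in $H_i$, so $\langle|\xi_i|,|\xi_j|\rangle=0$ for $i\ne j$. Thus the $\xi_i$ have disjoint supports, and only one of them is nonzero. ∎

**Proof of Theorem A.** If $u,w\in V_n$, then $\lambda_u(w)$ is a unitary and a finite sum of products of monomials. Hence it lies in $V_n$.

Conversely, suppose $\lambda_u(V_n)\subseteq V_n$. Put $R_\mu=\lambda_u(S_\mu)$, so that $H=R_1H\oplus\dots\oplus R_nH$. Let
$$G_i=\{g\in V_n: gS_i=S_i\}.$$
We claim that $R_iH$ is the fixed space of $\lambda_u(G_i)$.

Certainly $\lambda_u(G_i)$ fixes $R_iH$ pointwise. Now let $\xi$ be fixed by $\lambda_u(G_i)$, and let $j\ne i$. For $\mu,\nu,w$ as in (1), the element $g=1-P_j+S_jwS_j^*$ lies in $G_i$ and satisfies $gS_{j\nu}=S_{j\mu}$. Hence
$$R_{j\mu}^*\xi=R_{j\nu}^*\lambda_u(g)^*\xi=R_{j\nu}^*\xi .$$
So $\eta=R_{j\mu}^*\xi$ does not depend on the nonempty word $\mu$. The Cuntz relation gives
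$$\|R_j^*\xi\|^2=\sum_{|\mu|=k}\|R_{j\mu}^*\xi\|^2=n^k\|\eta\|^2\qquad\text{for every }k\ge1 .$$
Thus $\eta=0$ and $R_j^*\xi=0$. This holds for all $j\neq i$, so $\xi\in R_iH$, proving the claim.

Now fix $x\in X$ and a letter $i$. By the claim and the two lemmas, $\delta_x\in R_jH$ for some $j$. By (1) there is $w\in V_n$ with $wS_j=S_iS_j$. Then $\lambda_u(w)$ agrees with $R_i$ on $R_jH$, so
$$u\delta_{ix}=R_i\delta_x=\lambda_u(w)\delta_x\tag{2}$$
is a basis vector. Hence the unitary $u$ is a permutation matrix, and $u\in V_n$ by Lemma 1. ∎

## 3. Proof of Theorem B

From now on $n=2$. We need two more standard facts.

* If $\mu$ and $\nu$ each contain both letters, then $w$ in (1) can be chosen in $F$. Indeed, each of $\mu,\nu$ then has words both before and after it in its lexicographically ordered list. We can equalize the two sides separately and match the lists in order.
* $\mathcal D_2$ is maximal abelian in $\mathcal O_2$; see [ACR, §2.5].

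The "if" direction follows from Theorem A. For the converse, let $\alpha=\lambda_u$ be an automorphism with $\alpha(F)\subseteq V$. Put $R_\mu=\alpha(S_\mu)$ and
$$f=S_{11}S_1^*+S_{12}S_{21}^*+S_2S_{22}^*\in F,\qquad g=\alpha(f)\in V.$$

**Step 1: $g$ fixes no nonzero vector.** A permutation matrix fixes a nonzero vector of $\ell^2(X)$ exactly when it has a finite orbit in $X$. Since $f$ moves every point of $X$ strictly down in the lexicographic order, no $f^k$ with $k\ge1$ fixes a nonzero vector.

Suppose $g^kx=x$ for some $x\in X$ and $k\ge1$. Then some monomial $S_\mu S_\nu^*$ of $g^k$ satisfies $x=\nu y=\mu y$ with $y\in X$. This forces $\mu=\nu$, so $g^kS_\nu=S_\nu$. But then $f^k$ fixes the range of the isometry $\alpha^{-1}(S_\nu)$ pointwise, a contradiction.

**Step 2: each $\alpha(P_\mu)$ is a diagonal matrix.** The element
$$f_\mu=P_\mu+\sum_{|\nu|=|\mu|,\ \nu\ne\mu}S_\nu fS_\nu^*$$
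lies in $F$. By Step 1, the fixed space of $\alpha(f_\mu)$ is $R_\mu H$. By Lemma 2, each $\delta_x$ lies in $R_\mu H$ for exactly one word $\mu$ of each length. These words are the prefixes of a sequence $h(x)\in\{1,2\}^{\mathbb N}$.

**Step 3: $h(x)$ is never a constant sequence.** By Step 2, each $P_\nu$ commutes with the maximal abelian algebra $\alpha(\mathcal D_2)$, and so belongs to it. If $h(x)=h(y)$, then every element of $\alpha(\mathcal D_2)$ has the same diagonal entry at $x$ and at $y$. Applying this to the $P_\nu$ gives $x=y$. So $h$ is injective.

For $k\geq 1$ we have $gR_1^k=R_1^{k+1}$ and $gR_2^{k+1}=R_2^k$. If $h(x)$ were constant, these identities would give $h(gx)=h(x)$. Then $gx=x$, contradicting Step 1.

**Conclusion.** Fix $x\in X$ and a letter $i$. By Step 3, $\delta_x\in R_\nu H$ for a word $\nu$ containing both letters. Choose $w\in F$ with $wS_\nu=S_iS_\nu$. Then (2) holds again, so $u$ is a permutation matrix, and $u\in V$ by Lemma 1. ∎

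## 4. Proof of Theorem C

We conjugate an endomorphism $\lambda_v$, with $v\in V$, by a unitary on $H$ that commutes with $\lambda_v(T)$. Take
$$v=S_{11}S_{111}^*+S_{121}S_{112}^*+S_{122}S_{12}^*+S_{211}S_{21}^*+S_{212}S_{221}^*+S_{22}S_{222}^*,$$
and put $R_\mu=\lambda_v(S_\mu)$. Then $R_jS_{jj}=S_{jj}$ for $j=1,2$.

Let $Y$ be the set of eventually constant sequences. For $y=\mu j^\infty\in Y$, the isometry $I_y=R_\mu S_{jj}\in\mathcal O_2$ depends only on $y$. These isometries satisfy $R_jI_y=I_{jy}$. They have mutually orthogonal ranges, because distinct sequences have distinct prefixes of some common length. It follows that $\lambda_v(w)I_y=I_{wy}$ for $w\in V$.

Each $y\in Y$ has a unique neighbour $y'$ in the cyclic order on $\{1,2\}^{\mathbb N}$. The neighbouring pairs are $\{\mu12^\infty,\mu21^\infty\}$ and $\{1^\infty,2^\infty\}$. The involution $y\mapsto y'$ commutes with $T$. Hence the strongly convergent sum
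$$J=\sum_{y\in Y}I_{y'}I_y^*$$
is a self-adjoint partial isometry commuting with $\lambda_v(T)$.

Its square $J^2=\sum_yI_yI_y^*$ commutes with $R_1$ and $R_2$. Moreover $(jy)'=j(y')$ unless $y$ is constant, so
$$JR_j-R_jJ=\sum_{y\in\{1^\infty,\,2^\infty\}}\bigl(I_{(jy)'}-I_{j(y')}\bigr)I_y^*.\tag{3}$$

With $\mathrm i=\sqrt{-1}$, define the unitary
$$W=1-J^2+\tfrac1{\sqrt2}(J^2+\mathrm iJ).$$
We have $WI_y=(I_y+\mathrm iI_{y'})/\sqrt2\in\mathcal O_2$. By (3),
$$WR_jW^*=R_j+\frac{\mathrm i}{\sqrt2}\sum_{y\in\{1^\infty,\,2^\infty\}}\bigl(I_{(jy)'}-I_{j(y')}\bigr)(WI_y)^*\in\mathcal O_2 .$$
Thus $a\mapsto W\lambda_v(a)W^*$ is a unital endomorphism $\lambda_u$ of $\mathcal O_2$. It agrees with $\lambda_v$ on $T$, so $\lambda_u(T)\subseteq V$.

Finally, $W^*S_{11}=(S_{11}-\mathrm iS_{22})/\sqrt2$. The projection $R_1R_1^*$ fixes $S_{11}$ and annihilates $S_{22}$. Therefore
$$S_{11}^*\,\lambda_u(P_1)\,S_{11}=(W^*S_{11})^*R_1R_1^*(W^*S_{11})=\tfrac12 .$$
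So the projection $\lambda_u(P_1)=uP_1u^*$ has a diagonal entry equal to $\frac12$, and is not a diagonal matrix. Hence $\lambda_u(\mathcal D_2)\not\subseteq\mathcal D_2$ and $u\notin V$. ∎

Since $F\subset T$, this example also shows that Theorem B fails for general endomorphisms.
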